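\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1, totalheight=22 true cm, totalwidth=16 true cm]{geometry}
\usepackage{hyperref}

\title{Hilbert's tenth problem for fields with a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\s}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\halt}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gal}{\operatorname{Gal}}
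\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Let $G$ be a finitely presented group with a non-abelian free subgroup. We prove that the solvability of algebraic difference equations in fields with an action of $G$ is decidable if and only if $G$ is free. This holds in every characteristic. We give applications to partially commuting automorphisms, to existentially closed fields and to compatibility.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The consistency problem}

Let $G$ be a finitely generated group. A \emph{$G$-field} is a field on which $G$ acts by automorphisms. Given finitely many polynomial equations with integer coefficients in unknowns $y_i$ and their transforms $g(y_i)$, one would like to know whether they have a solution in some $G$-field. This is the \emph{consistency problem} for $G$. It is equivalent to the decision problem for the universal theory of $G$-fields, and to the membership problem for perfect difference ideals.

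For the trivial group, Hilbert's Nullstellensatz provides an algorithm. For $G=\Z$ we are in ordinary difference algebra \cite{Cohn}, and an algorithm follows from the decidability of the theory ACFA \cite{CH}. The method extends to several automorphisms subject to no relations, that is, to free groups; see the introduction of \cite{PSW}. For solutions in rings of sequences, consistency is decidable for one operator \cite{OPS}, and undecidable for two operators, whether or not they commute \cite{PSW}. The case of free groups shows that these negative results do not carry over to fields.

Once the automorphisms satisfy relations, the known results concern model companions. Hrushovski showed that there is none for $G=\Z^2$ (see \cite{Kikyo}), while there is one for finite groups \cite{HK}. Beyarslan and Kowalski \cite{BK} proved that a finitely generated virtually free group admits one only if it is finite or free. Further groups are treated in \cite{Yanagawa}, and the recent preprint \cite{Dichotomy} extends the criterion to all finitely generated groups. These theorems say that solvability is not a first-order condition on the coefficients. They do not exclude an algorithm.

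\subsection*{Undecidability}

We solve the consistency problem for all finitely presented groups that contain a free group of rank two.

\begin{maintheo}
Let $G$ be a finitely presented group with a non-abelian free subgroup, and let $q$ be zero or a prime. The consistency problem for $G$ in characteristic $q$ is decidable if and only if $G$ is free. If $G$ is not free, the problem is $\Pi^0_1$-complete.
\end{maintheo}

An unsolvable word problem is an obvious source of undecidability, because $g(y)\neq y$ is consistent exactly when $g\neq1$. The theorem applies to much tamer groups, such as $\SL_2(\Z)$, the fundamental groups of closed surfaces of genus at least two, and $\Z*\Z/2\Z$. Thus consistency is decidable for two automorphisms, and becomes undecidable when one of them is required to be an involution. Likewise, it is undecidable for three automorphisms of which two are required to commute. The undecidability persists over every base $G$-field (Theorem~\ref{theo: main}).

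The theorem does not cover groups without non-abelian free subgroups. In particular, the case $G=\Z^d$ with $d\geq2$ remains open. For that case we only obtain a reduction from an orbit problem (Proposition~\ref{prop: commuting}).

\subsection*{Obstructions and orbits}

An action of $G$ on a field need not extend to an algebraic extension. For commuting operators this goes back at least to Bentsen \cite{Bentsen}, and it underlies the arguments of Hrushovski and of Beyarslan and Kowalski. We show that a non-free $G$ as in the theorem has such an obstruction which is fixed by a large free subgroup $F$. In the simplest case this is an element $e$, fixed by $F$, that is not a square in any $G$-field extension.

We then let $F$ act linearly on new variables, and ask for square roots of $v$ and $v'e$, where $v$ and $v'$ are the reciprocals of two linear polynomials. If $v'$ lies in the $F$-orbit of $v$, then $e$ becomes a square, which is impossible. Otherwise the two classes generate a permutation module with free stabilizers, and the action extends. The orbit problem is undecidable by a construction of Mihailova \cite{Mihailova}, whose use for orbits of linear groups is well known; see for instance \cite{BMV}.

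\subsection*{Structure of the paper}

Section~\ref{section: obstructions} recalls the decidable cases, gives a criterion for adjoining roots to a $G$-field, and constructs the obstructions. Section~\ref{section: undecidability} contains the reduction from the orbit problem and the proof of the theorem. In Section~\ref{section: applications} we derive consequences for
\begin{enumerate}
\item partially commuting automorphisms and some familiar classes of groups,
\item Hilbert's tenth problem over existentially closed $G$-fields,
\item the compatibility of algebraic extensions of $G$-fields,
\end{enumerate}
and we comment on the commuting case.

\section{Obstructions in $G$-fields}\label{section: obstructions}

Throughout, $G$ is a finitely generated group, and its elements are presented as words in a fixed finite generating set. Actions are on the left and need not be faithful. An \emph{extension of $G$-fields} is a field extension for which the inclusion is equivariant. The trivial group counts as a free group.

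A \emph{system} is a finite set of polynomial equations with integer coefficients in the symbols $g(y_i)$, where $g\in G$ and the $y_i$ are unknowns. An inequation $f\neq0$ can be replaced by $fz=1$ with a new unknown $z$. A system is \emph{consistent in characteristic $q$} if it has a solution in a $G$-field of characteristic $q$.

We use the following standard facts on group cohomology; see \cite[Chapters III and IV]{Brown}. Extensions of $G$ by a $G$-module $A$ are classified by $H^2(G,A)$. A free group has no cohomology in degree two. For a $G$-module $A$ and a subgroup $S$, Shapiro's lemma identifies the cohomology of $G$ in the module of all maps $G/S\to A$ with $H^*(S,A)$. Finally, for a prime $p$ and an $\F_p[G]$-module $W$,
\begin{equation}\label{eq: duality}
H^2(G,\Hom(W,\F_p))\simeq\Hom(H_2(G,W),\F_p).
\end{equation}

\subsection{The decidable cases}

The following proposition is known. We prove it so that both directions of the main theorem are available here.

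\begin{prop}\label{prop: decidable}
Let $q$ be zero or a prime and let $G$ be finitely presented. The set of systems that are inconsistent in characteristic $q$ is recursively enumerable. If $G$ is free or finite, this set is decidable.
\end{prop}
\begin{proof}
The $G$-fields of characteristic $q$ have a recursive axiomatization, so the first claim follows from the completeness theorem. For the second claim it suffices to enumerate the consistent systems. Let $k$ be the prime field of characteristic $q$.

Suppose that $G$ is free with basis $\s_1,\ldots,\s_r$. After introducing unknowns for the transforms that occur, we may assume that the system consists of polynomials in $Y_0=y$, $Y_1=\s_1(y),\ldots,Y_r=\s_r(y)$ for a tuple $y$ of unknowns. We claim that it is consistent if and only if it is contained in a prime ideal $P$ of $k[Y_0,\ldots,Y_r]$ such that the ideals $P\cap k[Y_j]$ all agree after renaming the variables.

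A solution $a$ gives such a prime, namely the ideal of $(a,\s_1(a),\ldots,\s_r(a))$. Conversely, let $(a_0,\ldots,a_r)$ be a generic point of $P$ and let $\Omega$ be an algebraic closure of $k(a_0,\ldots,a_r)$. There are isomorphisms $k(a_0)\to k(a_j)$ taking $a_0$ to $a_j$. Since $\Omega$ has the same transcendence degree over both fields, they extend to automorphisms of $\Omega$. As $G$ is free, these define an action of $G$ for which $a_0$ is a solution. This proves the claim. Primality and elimination are effective over $k$, so we can search for $P$.

If $G$ is finite, we search instead for a $G$-stable prime containing the system in the polynomial ring over $k$ in the finitely many symbols $g(y_i)$.
\end{proof}

\subsection{Adjoining roots}\label{subsec: roots}

We treat Kummer and Artin--Schreier extensions together. Let $p$ be a prime, and let $K$ be a $G$-field that has characteristic $p$ or contains a primitive $p$-th root of unity $\zeta$. Put
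$$
(\GG(K),*)=(K,+),\quad \wp(y)=y^p-y\qquad\text{in characteristic }p,
$$
and
$$
(\GG(K),*)=(K^\times,\cdot),\quad \wp(y)=y^p\qquad\text{otherwise}.
$$
In both cases $\wp$ is an endomorphism of $\GG(K)$ whose kernel $\mu$ is a $G$-module of order $p$. The cokernel
$$C(K)=\GG(K)/\wp(\GG(K))$$
is an $\F_p[G]$-module, which we write additively.

For a subgroup $N$ of $C(K)$, let $K_N$ be the splitting field of the polynomials $\wp(Y)-c$ with $[c]\in N$. By Kummer or Artin--Schreier theory, $K_N|K$ is Galois with group $\Hom(N,\mu)$. An automorphism $\alpha$ corresponds to the homomorphism that sends $[c]$ to the element of $\mu$ by which $\alpha$ translates the roots of $\wp(Y)-c$.

\begin{lemma}\label{lemma: action extends}
Let $N\subset C(K)$ be a submodule isomorphic to a finite direct sum of permutation modules $\F_p[G/S_j]$, where the $S_j$ are free subgroups of $G$. Then the action of $G$ extends from $K$ to $K_N$.
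\end{lemma}
\begin{proof}
Let $\Gamma$ be the group of pairs $(g,\gamma)$, where $g\in G$ and $\gamma$ is an automorphism of $K_N$ that agrees with $g$ on $K$. Since $N$ is $G$-stable, every $g$ occurs in such a pair. We obtain an exact sequence
$$1\to\Hom(N,\mu)\to\Gamma\to G\to1,$$
and a splitting of it is an extension of the action.

Evaluating $\gamma\alpha\gamma^{-1}$ on a root of $\wp(Y)-c$ shows that the induced action on the kernel is $(g\alpha)(n)=g(\alpha(g^{-1}n))$. The kernel is therefore the product of the modules of all maps $G/S_j\to\mu$. By Shapiro's lemma,
$$H^2(G,\Hom(N,\mu))\simeq\prod_jH^2(S_j,\mu)=0,$$
so the sequence splits.
\end{proof}

\begin{defi}
A tuple $e=(e_1,\ldots,e_m)\in\GG(K)^m$ is \emph{obstructed} if no $G$-field extension of $K$ contains elements $z_1,\ldots,z_m$ with $\wp(z_i)=e_i$ for all $i$.
\end{defi}

\begin{ex}\label{ex: obstructed}
Let $p=2$ and let $k$ be a field of characteristic different from $2$, with trivial action, containing a square root $\mathrm{i}$ of $-1$. Let $e$ be transcendental over $k$.

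The group $\Z*\Z/2\Z=\langle\s,\tau\mid\tau^2\rangle$ acts on $k(e)$ by $\s(e)=e$ and $\tau(e)=-e$. If $z^2=e$ in an extension, then $\tau(z)=\pm\mathrm{i}z$, so $\tau^2(z)=-z$. Hence $e$ is obstructed. It is fixed by the free group $\langle\s,\tau\s\tau\rangle$.

The group $\Z^2*\Z=\langle\s,\tau,\rho\mid\s\tau=\tau\s\rangle$ acts on $k(e)$ by $\s(e)=1/e$, $\tau(e)=-e$ and $\rho(e)=e$. If $z^2=e$, then $\s(z)=\pm1/z$ and $\tau(z)=\pm\mathrm{i}z$, so $\s\tau(z)=-\tau\s(z)$. Again $e$ is obstructed. It is fixed by the free group $\langle\s^2,\rho\rangle$.
\end{ex}

In these examples finitely many equations account for the obstruction. This is always so.

\begin{lemma}\label{lemma: certificate}
Let $e\in\GG(K)^m$ be obstructed. There is a system $\Delta(E,T)$, in unknowns $E=(E_1,\ldots,E_m)$ and a further tuple $T$, with the following properties.
\begin{enumerate}
\item $\Delta$ has a solution in $K$ with $E=e$.
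\item $\Delta$ together with the equations $\wp(Z_i)=E_i$, $1\leq i\leq m$, has no solution in any $G$-field.
\end{enumerate}
\end{lemma}
\begin{proof}
The axioms of $G$-fields, the quantifier-free diagram of $K$ and the sentence $\exists z\,\bigwedge_i\wp(z_i)=e_i$ have no common model. By compactness, a finite part of the diagram suffices for the contradiction. Replace the constants in it by unknowns and its inequations by equations.
\end{proof}

\subsection{Obstructions fixed by a free subgroup}

We write $\hd_p(G)\geq2$ if $H_2(G,W)\neq0$ for some $\F_p[G]$-module $W$. Let $\Lambda=\F_p[G]$, and let $I$ be its augmentation ideal, viewed as a right module. Then $H_2(G,W)=\Tor_1^\Lambda(I,W)$. So $\hd_p(G)\geq2$ if and only if $I$ is not flat, if and only if $H_2(G,\Lambda/R)\neq0$ for some left ideal $R$.

\begin{lemma}\label{lemma: not free}
If $G$ is finitely presented and not free, then $\hd_p(G)\geq2$ for some prime $p$.
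\end{lemma}
\begin{proof}
If $G$ has a subgroup $S$ of prime order $p$, then $H_2(G,\F_p[G/S])=H_2(S,\F_p)\neq0$. Suppose that $G$ is torsion-free, and take $p=2$. The module $I$ is finitely presented because $G$ is. If it were flat, it would be projective, and $G$ would have cohomological dimension at most one over $\F_2$. By Dunwoody's theorem \cite{Dunwoody}, such a group acts on a tree with finite stabilizers. Being torsion-free, $G$ would be free.
\end{proof}

The next lemma allows us to work over an arbitrary base.

\begin{lemma}\label{lemma: roots of unity}
Let $p$ be the least prime with $\hd_p(G)\geq2$, and let $k$ be a $G$-field of characteristic different from $p$. Then the action of $G$ extends to $k(\zeta)$, where $\zeta$ is a primitive $p$-th root of unity.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lemma: action extends}, it suffices to show that $H^2(G,Z)=0$ for $Z=\Gal(k(\zeta)|k)$. The group $Z$ is cyclic of order dividing $p-1$. So it has a $G$-stable filtration whose quotients have prime orders $\ell<p$. By (\ref{eq: duality}) and the choice of $p$, each quotient has vanishing $H^2$.
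\end{proof}

\begin{lemma}\label{lemma: fixed generators}
Assume that $\hd_p(G)\geq2$. Let $f_1,\ldots,f_r,t$ be a basis of a free subgroup of $G$ and put $F=\langle f_1,\ldots,f_r\rangle$. There is an $\F_p[G]$-module $W$ with $H_2(G,W)\neq0$ that is generated by at most two elements, each fixed by $F$.
\end{lemma}
\begin{proof}
Put $F'=tFt^{-1}$, so that $F$ and $F'$ generate their free product. Let $P=\F_p[G/F]\oplus\F_p[G/F']$. This module is generated by the cosets $F$ and $t^{-1}F'$, and both are fixed by $F$.

We claim that the map $\Lambda\to P$, $g\mapsto(gF,gF')$, is injective. Suppose that $X$ is the support of a non-zero element of the kernel. Every left coset of $F$ or $F'$ that meets $X$ then contains at least two elements of $X$. Starting with any $g_0\in X$, we can choose $g_1,g_2,\ldots\in X$ such that $g_n^{-1}g_{n+1}$ is a non-trivial element of $F$ for even $n$ and of $F'$ for odd $n$. By the normal form in $F*F'$, the $g_n$ are pairwise distinct. This contradicts the finiteness of $X$.

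Choose a left ideal $R$ with $H_2(G,\Lambda/R)\neq0$. Then $H_1(G,R)\simeq H_2(G,\Lambda/R)$ is non-zero. Regard $R\subset\Lambda$ as submodules of $P$ and put $W=P/R$. In the exact sequence
$$H_2(G,W)\to H_1(G,R)\to H_1(G,P)$$
the second map factors through $H_1(G,\Lambda)=0$. Hence $H_2(G,W)\neq0$.
\end{proof}

We now realize such a module by a field.

\begin{prop}\label{prop: obstruction}
Let $k$ be a $G$-field that has characteristic $p$ or contains $\zeta$. Let $F$ be a free subgroup of $G$ acting trivially on $\mu$. Let $W$ be an $\F_p[G]$-module with $H_2(G,W)\neq0$, generated by non-zero elements $w_1,\ldots,w_m$ that are fixed by $F$. Then some $G$-field extension $K_0$ of $k$ contains an obstructed tuple $(e_1,\ldots,e_m)$ whose entries are fixed by $F$.
\end{prop}
\begin{proof}
Let $A=\Hom(W,\F_p)$, a profinite group. By (\ref{eq: duality}) there is a non-split extension
$$1\to A\to\Gamma\to G\to1.$$
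Since $F$ is free, it lifts isomorphically to a subgroup $\widetilde F$ of $\Gamma$. Put $A_i=\{\alpha\in A\mid\alpha(w_i)=0\}$. As $F$ fixes $w_i$, the group $\widetilde F$ normalizes $A_i$ and acts trivially on $A/A_i\simeq\F_p$. So $\Gamma_i=A_i\widetilde F$ is a subgroup with $\Gamma_i\cap A=A_i$.

Let $\Omega$ be the field of rational functions over $k$ in variables indexed by the disjoint union of the sets $\Gamma/\Gamma_i$. Let $\Gamma$ act on $\Omega$ by permuting the variables, and on $k$ through $G$. If $\gamma\in\Gamma$ lies above $g$, the stabilizer in $A$ of $\gamma\Gamma_i$ is the open subgroup
\begin{equation}\label{eq: stabilizer}
\gamma A_i\gamma^{-1}=\{\alpha\in A\mid\alpha(gw_i)=0\}.
\end{equation}
These subgroups have trivial intersection, because the $w_i$ generate $W$. Thus $A$ acts faithfully on $\Omega$ with open stabilizers. By Artin's theorem for profinite groups, $\Omega$ is Galois over $K_0=\Omega^A$ with group $A$. The group $G=\Gamma/A$ acts on $K_0$.

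For $j\in\F_p$, let $z_{ij}$ be the variable indexed by $\alpha\Gamma_i$, where $\alpha\in A$ satisfies $\alpha(w_i)=j$. These variables are fixed by $\widetilde F$, and any $\alpha\in A$ takes $z_{ij}$ to $z_{i,j+\alpha(w_i)}$. Put
$$y_i=-\frac{\sum_jjz_{ij}}{\sum_jz_{ij}}\quad\text{in characteristic }p,\qquad y_i=\sum_j\zeta^{-j}z_{ij}\quad\text{otherwise}.$$
Then $\alpha(y_i)=y_i+\alpha(w_i)$ in the first case and $\alpha(y_i)=\zeta^{\alpha(w_i)}y_i$ in the second. So $e_i=\wp(y_i)$ lies in $\GG(K_0)$. It is fixed by $F$, because $\widetilde F$ fixes $y_i$. The stabilizer in $A$ of $\gamma(y_i)$ is the group (\ref{eq: stabilizer}). Hence the elements $\gamma(y_i)$ generate $\Omega$ over $K_0$. In other words, $\Omega$ is the splitting field of the polynomials $\wp(Y)-g(e_i)$, for $g\in G$ and $1\leq i\leq m$.

Suppose that a $G$-field extension of $K_0$ contains a root of $\wp(Y)-e_i$ for every $i$. Then all the above polynomials split in it, and their roots generate a $G$-stable subfield isomorphic to $\Omega$ over $K_0$. This gives an action of $G$ on $\Omega$ that extends the action on $K_0$. Since $\Gal(\Omega|K_0)=A$, each $g\in G$ acts as a unique element of $\Gamma$ above $g$. By uniqueness these elements form a splitting of $\Gamma\to G$, a contradiction.
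\end{proof}

\section{The undecidability theorem}\label{section: undecidability}

Let $q$ be zero or a prime. Put $R_0=\Z$ if $q=0$ and $R_0=\F_q[\theta]$ if $q>0$, where $\theta$ is an indeterminate. Up to and including Proposition~\ref{prop: reduction} we fix the following data:
\begin{itemize}
\item a free subgroup $F$ of $G$ with basis $f_1,\ldots,f_r$;
\item a prime $p$ and a $G$-field $K_0$ of characteristic $q$ as in Section~\ref{subsec: roots}, which contains $R_0$ as a subring fixed pointwise by $G$;
\item an obstructed tuple $(e_1,\ldots,e_m)$ in $K_0$ whose entries are fixed by $F$, and a system $\Delta(E,T)$ for it as in Lemma~\ref{lemma: certificate};
\item an action of $F$ by $R_0$-algebra automorphisms on a polynomial ring $B=R_0[x_1,\ldots,x_n]$.
\end{itemize}
We write $f_j(x_l)=\varphi_{jl}\in B$. We extend the action to $B[w]$, where $w$ is one more variable, by letting $F$ fix $w$.

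\begin{defi}\label{defi: system}
For $u,u'\in B$, the system $\Sigma(u,u')$ consists of $\Delta(E,T)$ and the following equations, for all $i\leq m$, $j\leq r$ and $l\leq n$:
\begin{gather}
f_j(X_{il})=\varphi_{jl}(X_i),\qquad f_j(W_i)=W_i,\label{eq: linear}\\
(W_i+u(X_i))V_i=1,\qquad(W_i+u'(X_i))V_i'=1,\label{eq: inverse}\\
\wp(Y_i)=V_i,\qquad\wp(Y_i')=V_i'*E_i.\label{eq: roots}
\end{gather}
Here $X_i=(X_{i1},\ldots,X_{in})$, $W_i$, $V_i$, $V_i'$, $Y_i$ and $Y_i'$ are new unknowns. If $q>0$, we replace $\theta$ by a further unknown $\Theta$, add the equations $f_j(\Theta)=\Theta$, and lift the coefficients from $\F_q$ to $\Z$.
\end{defi}

\begin{lemma}\label{lemma: same orbit}
If $u'$ lies in the $F$-orbit of $u$, then $\Sigma(u,u')$ is inconsistent in characteristic $q$.
\end{lemma}
\begin{proof}
Suppose that there is a solution in a $G$-field $M$ of characteristic $q$, and denote its entries by the same letters as the unknowns. Let $\varepsilon_i\colon B[w]\to M$ be the ring homomorphism with $x_l\mapsto X_{il}$, $w\mapsto W_i$ and, if $q>0$, $\theta\mapsto\Theta$. By (\ref{eq: linear}) it commutes with each $f_j$, and hence with $F$.

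Let $u'=f(u)$ with $f\in F$. Then $f(\varepsilon_i(w+u))=\varepsilon_i(w+u')$. So $V_i'=f(V_i)=\wp(f(Y_i))$ by (\ref{eq: inverse}) and (\ref{eq: roots}). It follows that $\wp(Y_i')=\wp(f(Y_i))*E_i$, and so $E_i\in\wp(\GG(M))$ for every $i$. This contradicts Lemma~\ref{lemma: certificate}~(2).
\end{proof}

For the converse we induce $m$ copies of $B[w]$ from $F$ to $G$. Choose a representative $t_c$ for every coset $c\in G/F$, with $t_F=1$. Let $D$ be the polynomial ring over $K_0$ in variables $x_{icl}$ and $w_{ic}$, where $i\leq m$, $c\in G/F$ and $l\leq n$. Let $\iota_{i,t_c}\colon B[w]\to D$ be the $R_0$-algebra embedding with $x_l\mapsto x_{icl}$ and $w\mapsto w_{ic}$. For $f\in F$ put $\iota_{i,t_cf}=\iota_{i,t_c}\circ f$. This defines $\iota_{i,g}$ for all $g\in G$, and
$$\iota_{i,gf}=\iota_{i,g}\circ f\qquad(g\in G,\ f\in F).$$
For $h\in G$ there is a unique endomorphism of $D$ that acts as $h$ on $K_0$ and satisfies $h\circ\iota_{i,t_c}=\iota_{i,ht_c}$ for all $i$ and $c$. It satisfies $h\circ\iota_{i,g}=\iota_{i,hg}$ for all $g\in G$. So these endomorphisms form an action of $G$, and the field of fractions $K$ of $D$ is a $G$-field extension of $K_0$.

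For $u\in B$ put $\pi_i(u)=\iota_{i,1}(w+u)$. We consider two submodules of $C(K)$:
$$N(u)=\sum_{i=1}^m\F_p[G]\cdot\Big[\frac1{\pi_i(u)}\Big],\qquad N'(u)=\sum_{i=1}^m\F_p[G]\cdot\Big[\frac1{\pi_i(u)}*e_i\Big].$$

\begin{lemma}\label{lemma: permutation modules}
Let $u\in B$ and let $S$ be its stabilizer in $F$. Then $N(u)$ and $N'(u)$ are both isomorphic to $\F_p[G/S]^m$. If $u'\in B$ does not lie in the $F$-orbit of $u$, then $N(u)\cap N'(u')=0$.
\end{lemma}
\begin{proof}
For $g=t_cf$ with $f\in F$ we have
$$g(\pi_i(u))=w_{ic}+\iota_{i,t_c}(f(u)),$$
and the second summand involves only the variables $x_{icl}$. So $g(\pi_i(u))$ is a prime element of $D$, and two primes of this form are associates only if they are equal. The formula also shows that $g(\pi_i(u))=\pi_{i'}(u')$ if and only if $i=i'$, $g\in F$ and $g(u)=u'$. Thus the primes $\pi_1(u),\ldots,\pi_m(u)$ lie in distinct $G$-orbits, and each has stabilizer $S$. If $u'$ is not in the $F$-orbit of $u$, the orbits of the $\pi_i(u')$ are different from those of the $\pi_i(u)$.

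We claim that, for pairwise non-associate primes $\pi$ of $D$ and arbitrary elements $a_\pi\in\GG(K_0)$, the classes $[(1/\pi)*a_\pi]$ are linearly independent over $\F_p$. Take a linear combination in which the class belonging to $\pi$ has coefficient $b$, with $0<b<p$. The obvious representative of this combination has $\pi$-adic valuation $-b$ if $q\neq p$, and $-1$ if $q=p$. On the other hand, if an element of $\wp(\GG(K))$ has negative valuation, then this valuation is divisible by $p$. This proves the claim.

Since $S\subset F$ fixes $e_i$, the rule
$$g(\pi_i(u))\mapsto\Big[\frac1{g(\pi_i(u))}*g(e_i)\Big]$$
is well defined and equivariant. By the claim, it identifies the permutation module on the orbits of the $\pi_i(u)$ with $N'(u)$. The same argument without the $e_i$ applies to $N(u)$. The last assertion follows from the claim, applied to the orbits of the $\pi_i(u)$ and the $\pi_i(u')$ together.
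\end{proof}

\begin{prop}\label{prop: reduction}
For $u,u'\in B$ the following are equivalent.
\begin{enumerate}
\item $u'$ does not lie in the $F$-orbit of $u$.
\item $\Sigma(u,u')$ has a solution in a $G$-field extension of $K_0$.
\item $\Sigma(u,u')$ is consistent in characteristic $q$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lemma: same orbit}. Assume (1). The system $\Delta$ has a solution in $K_0$ with $E=e$. Put
$$X_{il}=\iota_{i,1}(x_l),\quad W_i=\iota_{i,1}(w),\quad V_i=\frac1{\pi_i(u)},\quad V_i'=\frac1{\pi_i(u')},$$
and $\Theta=\theta$ if $q>0$. Since $f_j\circ\iota_{i,1}=\iota_{i,1}\circ f_j$, these elements of $K$ satisfy (\ref{eq: linear}). They also satisfy (\ref{eq: inverse}).

By Lemma~\ref{lemma: permutation modules}, $N=N(u)+N'(u')$ is a direct sum of permutation modules whose stabilizers are subgroups of $F$. These stabilizers are free by the Nielsen--Schreier theorem. So the action of $G$ extends to $K_N$ by Lemma~\ref{lemma: action extends}, and the equations (\ref{eq: roots}) have a solution in $K_N$.
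\end{proof}

It remains to choose an action with an undecidable orbit problem. Let $\halt\subset\N$ be the halting set.

\begin{fact}[Novikov, Boone; see {\cite[Chapter 12]{Rotman}}]\label{fact: word problem}
There are a finitely presented group $H$ and a computable sequence of words $(h_\nu)_{\nu\in\N}$ in its generators such that $h_\nu=1$ in $H$ if and only if $\nu\in\halt$.
\end{fact}

\begin{lemma}\label{lemma: Mihailova}
There are a free group $F$ of finite rank, an action of $F$ by linear substitutions on $B=R_0[x_1,\ldots,x_{16}]$, a linear form $u$ and a computable sequence of linear forms $(u_\nu)_{\nu\in\N}$ such that $u_\nu$ lies in the $F$-orbit of $u$ if and only if $\nu\in\halt$.
\end{lemma}
\begin{proof}
Write $H=\langle a_1,\ldots,a_d\mid b_1,\ldots,b_s\rangle$ and let $\Phi$ be the free group on $a_1,\ldots,a_d$. Following Mihailova \cite{Mihailova}, let $Q\subset\Phi\times\Phi$ be the group of pairs with equal images in $H$. It is generated by the pairs $(a_i,a_i)$ and $(1,b_j)$, and $(1,h_\nu)\in Q$ if and only if $\nu\in\halt$.

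The group $\SL_2(R_0)$ contains a free group of rank two. This is classical for $\Z$. For $\F_q[\theta]$, compare the degrees of the two entries of a column vector: the ping-pong lemma shows that the upper and lower unitriangular matrices with off-diagonal entry in $\theta\F_q[\theta]$ generate the free product of two infinite groups. In both cases we obtain an embedding of $\Phi$ in $\SL_2(R_0)$, and a block diagonal embedding of $\Phi\times\Phi$ in $\GL_4(R_0)$.

Let $F$ be a free group of finite rank with a homomorphism $\lambda\colon F\to\GL_4(R_0)$ whose image is $Q$. Arrange the variables in a $4\times4$ matrix $x$, and let $f\in F$ act by the substitution $x\mapsto x\lambda(f)$. This is a left action on $B$. A matrix $U$ is determined by the linear form $\tr(xU)$, and $f$ takes this form to $\tr(x\lambda(f)U)$. So the orbit of $u=\tr(x)$ consists of the forms $\tr(xU)$ with $U\in Q$. Let $u_\nu=\tr(xU_\nu)$, where $U_\nu$ is the matrix of $(1,h_\nu)$.
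\end{proof}

We can now prove the undecidability theorem, in a form that needs no finite presentation and allows any base.

\begin{theo}\label{theo: main}
Let $G$ be a finitely generated group with a non-abelian free subgroup, and assume that $\hd_p(G)\geq2$ for some prime $p$. Let $k$ be a $G$-field of characteristic $q$. There is a computable sequence of systems $(\Sigma_\nu)_{\nu\in\N}$ with the following properties.
\begin{enumerate}
\item If $\nu\in\halt$, then $\Sigma_\nu$ is inconsistent in characteristic $q$.
\item If $\nu\notin\halt$, then $\Sigma_\nu$ has a solution in a $G$-field extension of $k$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $p$ be the least prime with $\hd_p(G)\geq2$. By Lemma~\ref{lemma: roots of unity} we may enlarge $k$ so that it has characteristic $p$ or contains $\zeta$. If $q>0$, we also adjoin an indeterminate $\theta$ fixed by $G$.

Let $r$ be the rank of the free group in Lemma~\ref{lemma: Mihailova}. The kernel of the action of $G$ on $\mu$ has finite index. It therefore contains a non-abelian free group, and hence a free group with basis $f_1,\ldots,f_r,t$. Put $F=\langle f_1,\ldots,f_r\rangle$. By Lemma~\ref{lemma: fixed generators} and Proposition~\ref{prop: obstruction}, some $G$-field extension $K_0$ of $k$ contains an obstructed tuple whose entries are fixed by $F$. Choose $\Delta$ by Lemma~\ref{lemma: certificate}, and let $F$ act on $B$ as in Lemma~\ref{lemma: Mihailova}.

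Put $\Sigma_\nu=\Sigma(u,u_\nu)$. The system $\Delta$, the words $f_j$ and the polynomials $\varphi_{jl}$ are finitely many data that do not depend on $\nu$. So the sequence is computable, and its two properties follow from Proposition~\ref{prop: reduction}.
\end{proof}

\begin{cor}\label{cor: dichotomy}
Let $G$ be a finitely presented group with a non-abelian free subgroup. If $G$ is free, consistency is decidable in every characteristic. If $G$ is not free, consistency is $\Pi^0_1$-complete in every characteristic.
\end{cor}
\begin{proof}
The first claim is part of Proposition~\ref{prop: decidable}. If $G$ is not free, Lemma~\ref{lemma: not free} shows that Theorem~\ref{theo: main} applies, with $k$ a prime field. So the complement of $\halt$ reduces to the set of consistent systems. This set is $\Pi^0_1$ by Proposition~\ref{prop: decidable}.
\end{proof}

\begin{rem}
We record two features of the proof.
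\begin{enumerate}
\item The systems $\Sigma_\nu$ differ only in the sixteen coefficients of the linear form $u_\nu$. In characteristic zero, undecidability thus occurs already for a single system with sixteen integer parameters.
\item The problem stays undecidable if the characteristic is left unspecified, since one can take $k=\F_2$ and add the equation $2=0$.
\end{enumerate}
\end{rem}

\section{Applications}\label{section: applications}

\subsection{Partially commuting automorphisms}

We first specialize Corollary~\ref{cor: dichotomy} to some familiar groups.

\begin{cor}\label{cor: examples}
The consistency problem is undecidable, in every characteristic, for
\begin{enumerate}
\item fields with automorphisms $\s_1,\ldots,\s_d$ of which some, but not all, pairs are required to commute;
\item every non-elementary hyperbolic group that is not free;
\item every finitely presented linear group that is neither free nor virtually solvable;
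\item $H*\Z$, for every finitely presented group $H$ that is not free.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) the group is a right-angled Artin group. It contains $\Z^2$, so it is not free, and two generators that do not commute generate a free group. The groups in (2) are finitely presented and have non-abelian free subgroups, and for (3) we use the Tits alternative \cite{Tits}. The group in (4) has the non-free subgroup $H$, and it contains the free group generated by $\Z$ and its conjugate by a non-trivial element of $H$.
\end{proof}

The smallest instance of (1) can be made explicit, and it also applies to endomorphisms.

\begin{ex}
Let $q\neq2$ and $G=\langle\s,\tau,\rho\mid\s\tau=\tau\s\rangle$. By Example~\ref{ex: obstructed} we can take $p=2$, $m=1$, and for $\Delta$ the system
$$T^2=-1,\qquad\s(T)=\tau(T)=T,\qquad E\s(E)=1,\qquad\tau(E)=-E.$$
The elements $f_j=\rho^j\s^2\rho^j$, $1\leq j\leq r$, are a basis of a free group that fixes $e$. No inverses of $\s$, $\tau$ or $\rho$ occur in the resulting systems $\Sigma_\nu$.

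In Lemma~\ref{lemma: Mihailova} we may arrange that the matrices $\lambda(f_j)$ generate $Q$ as a monoid. The proof of Lemma~\ref{lemma: same orbit} then uses only positive words, and the computation in Example~\ref{ex: obstructed} is valid for endomorphisms. So consistency in characteristic $q$ is also undecidable for fields with three endomorphisms of which two commute.
\end{ex}

\subsection{Existentially closed $G$-fields}

A $G$-field $k$ is \emph{existentially closed} if every finite set of difference equations with coefficients in $k$ that has a solution in a $G$-field extension of $k$ has a solution in $k$. For the trivial group these are the algebraically closed fields, over which Hilbert's tenth problem is decidable.

\begin{cor}
Let $G$ be a finitely presented group that has a non-abelian free subgroup and is not free. Then Hilbert's tenth problem for difference equations with integer coefficients is undecidable over every existentially closed $G$-field.
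\end{cor}
\begin{proof}
Let $k$ be existentially closed. By Lemma~\ref{lemma: not free} we may apply Theorem~\ref{theo: main} to $k$. Then $\Sigma_\nu$ has a solution in $k$ if and only if $\nu\notin\halt$.
\end{proof}

\subsection{Compatibility}

Two extensions of a $G$-field $K$ are \emph{compatible} if they embed over $K$ into a common $G$-field. For $G=\Z$, the compatibility theorem \cite[Theorem 5.4.22]{Levin} reduces this question to the cores, that is, to the unions of the intermediate difference fields that are finite and separable over $K$. For the groups considered here, compatibility is undecidable even among extensions with trivial cores.

\begin{cor}
Let $G$ and $k$ be as in Theorem~\ref{theo: main}. There are a $G$-field extension $K$ of $k$ and abelian Galois extensions $L$ and $L_\nu$, $\nu\in\N$, of $K$ with the following properties.
\begin{enumerate}
\item The action of $G$ extends to $L$ and to each $L_\nu$. As a $G$-field over $K$, each of them is generated by at most two roots of polynomials $\wp(Y)-c$, where the elements $c$ are given explicitly in terms of $\nu$.
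\item No intermediate $G$-field of $L|K$ or $L_\nu|K$, other than $K$, is finite over $K$.
\item However the actions are extended, $L$ and $L_\nu$ are compatible if and only if $\nu\notin\halt$.
\end{enumerate}
\end{cor}
\begin{proof}
Take the data from the proof of Theorem~\ref{theo: main}, where $m\leq2$, and let $K$ be the field of Lemma~\ref{lemma: permutation modules}. Put $L=K_{N(u)}$ and $L_\nu=K_{N'(u_\nu)}$. Then (1) follows from Lemmas~\ref{lemma: action extends} and~\ref{lemma: permutation modules}.

A finite intermediate $G$-field corresponds to a finite submodule of a module $\F_p[G/S]^m$ with $S\subset F$. The union of the supports of its elements is a finite $G$-stable set. Since $F$ has infinite index in $G$, this set is empty. This proves (2).

If $\nu\notin\halt$, then $N(u)\cap N'(u_\nu)=0$. So the Galois extensions $L$ and $L_\nu$ are linearly disjoint over $K$, and $L\otimes_KL_\nu$ is a $G$-field containing both. Conversely, a $G$-field containing both over $K$ contains a solution of $\Sigma(u,u_\nu)$, so $\nu\notin\halt$ by Lemma~\ref{lemma: same orbit}.
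\end{proof}

\subsection{Commuting automorphisms}

For $G=\Z^d$ with $d\geq2$ the obstructions exist, but the free subgroups are cyclic. The reduction then gives the following statement.

\begin{prop}\label{prop: commuting}
Let $d\geq2$, and suppose that the consistency problem for $\Z^d$ is decidable in characteristic zero. Then there is an algorithm that decides, given $n$, an automorphism $\varphi$ of $\Z[x_1,\ldots,x_n]$ and two polynomials $u$ and $u'$, whether $\varphi^j(u)=u'$ for some $j\in\Z$.
\end{prop}
\begin{proof}
Let $F$ be generated by one basis element of $\Z^d$. Since $H_2(\Z^d,\F_2)\neq0$, Proposition~\ref{prop: obstruction} applies with $p=2$, $k=\Q$ and $W=\F_2$. It gives an obstructed element fixed by $F$, and hence a system $\Delta$ that does not depend on the input. Let the generator of $F$ act as $\varphi$ and apply Proposition~\ref{prop: reduction}.
\end{proof}

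We do not know whether this orbit problem is decidable. If it is not, then the consistency problem is undecidable for two commuting automorphisms as well.

\end{document}
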